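\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{On the Upward Book Thickness of Outerpaths:\\ A Short Proof with Four Pages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{On the Upward Book Thickness of Outerpaths}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Bhore, Da Lozzo, Montecchiani, and N\"ollenburg proved that every internally-triangulated upward outerpath has upward book thickness at most $16$. We give a short, self-contained proof of a stronger statement: four pages suffice, and the graph only needs to be acyclic. The proof is a single induction along the triangles of the outerpath, and it yields a linear-time algorithm.
\end{abstract}

\section{Introduction}

In a \emph{$k$-page book embedding} $\langle\pi,\sigma\rangle$ of a graph, $\pi$ is a linear ordering of the vertices and $\sigma$ assigns each edge to one of $k$ \emph{pages}, so that edges on the same page do not cross. Here two edges \emph{cross} if they have four distinct end-vertices that alternate in $\pi$. One page suffices exactly for the outerplanar graphs~\cite{BK79}, and four pages suffice for all planar graphs~\cite{Y89}.

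For a directed acyclic graph (DAG), a book embedding is \emph{upward} (a UBE, for short) if $\pi$ is a topological ordering. The least number of pages in a UBE is the \emph{upward book thickness} (UBT) of the DAG. Heath, Pemmaraju, and Trenk~\cite{HPT99} conjectured that outerplanar DAGs have bounded UBT. Bhore et al.~\cite{BDMN23} confirmed this for several families, and their main theorem gives a $16$-page UBE of every internally-triangulated upward outerpath. Its proof takes eleven lemmas. It splits the graph into pieces with one source and one sink, splits these into fans, and then studies the groups of pieces that meet at a vertex.

Two later results cover all outerpath DAGs, though with more pages. N\"ollenburg and Pupyrev~\cite{NP23} found a topological ordering with no five pairwise crossing edges, by maintaining nine invariants through four cases. Combined with a coloring theorem of Davies~\cite{D22}, this gives $64$ pages. Jungeblut, Merker, and Ueckerdt~\cite{JMU25} settled the conjecture with a bound of $24776$. Small bounds are known for other subfamilies of outerplanar DAGs, namely four pages for the single-source ones~\cite{NP23} and five for the monotone ones~\cite{ABGK25}. For the outerpaths of~\cite{BDMN23}, we are not aware of any earlier bound below $16$.

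\paragraph{Contributions.}
We prove that every DAG whose underlying graph is an internally-triangulated outerpath admits a $4$-page UBE (Theorem~\ref{thm:main}). This implies the $16$-page theorem of~\cite{BDMN23}. It also implies the outerpath result of~\cite{NP23}, since pairwise crossing edges need distinct pages. The proof relies on none of the results above.

Some of the ingredients are borrowed. From~\cite{BDMN23} we take the idea of keeping the end-vertices of one edge consecutive, with few pages in use at them, so that the next piece can be merged in at that edge. Building an outerpath one triangle at a time is the scheme of~\cite{NP23}. Lemma~\ref{lem:run} is a case of the known one-page embedding of one-sided, or transitive, outerplanar DAGs~\cite{BDMN23,NP23}, and such graphs also serve as building blocks in~\cite{JMU25}. What is new is the place where the outerpath is cut, namely after each triangle that is left through a non-transitive edge, together with the invariant of Definition~\ref{def:open}. With these choices, every piece is a one-page graph plus one vertex, and all pieces are handled in the same way.

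\section{Preliminaries}

\paragraph{Outerplanarity.}
All graphs are finite and simple. An \emph{outerpath} is a graph embedded in the plane, with all vertices on the outer face, whose weak dual is a path. That is, its inner faces can be listed as $f_1,\dots,f_h$ so that two of them share an edge exactly when their indices are consecutive. It is \emph{internally triangulated} if it is biconnected and each $f_i$ is a triangle. An edge is \emph{outer} if it lies on the outer face, and \emph{inner} otherwise. We identify an inner face with the subgraph bounding it.

\paragraph{Directed graphs.}
We write $uv$ for an edge directed from $u$ to $v$, and $\{u,v\}$ when the direction is left unspecified. An \emph{upward outerpath} is a directed outerpath that has an outerplanar drawing with all edges increasing in the $y$-direction; we will only use that it is a DAG. Each triangle of a DAG has one source and one sink, and the edge joining them is the \emph{transitive edge} of that triangle.

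\paragraph{Basic operations.}
We treat orderings as lists and denote concatenation by $\circ$. An ordering \emph{extends} each of its sublists. The parts of $\pi$ strictly before and strictly after a vertex $u$ are $\pi_{u^-}$ and $\pi_{u^+}$. An edge \emph{covers} the vertices that lie strictly between its end-vertices. If two edges cross, then each covers an end-vertex of the other.

\section{Book Thickness of Outerpaths}

Let $G$ be a DAG whose underlying graph is an internally-triangulated outerpath with faces $f_1,\dots,f_h$. For $1\le i<h$, let $e_i$ be the edge shared by $f_i$ and $f_{i+1}$. Let $e_0$ be an outer edge of $f_1$. Finally, let $e_h\ne e_{h-1}$ be a non-transitive edge of $f_h$; it exists because a triangle has two non-transitive edges.

Let $G_i=e_0\cup f_1\cup\dots\cup f_i$, so that $G_0$ is a single edge and $G_h=G$. For $i\ge1$, let $x_i$ be the vertex of $f_i$ that is not on $e_{i-1}$. This vertex is not in $G_{i-1}$, because for $i>1$ the edge $e_{i-1}$ is a chord of the outer cycle that separates $f_1,\dots,f_{i-1}$ from $f_i$. Hence $G_i$ arises from $G_{i-1}$ by joining the new vertex $x_i$ to both end-vertices of $e_{i-1}$, and $e_i$ is one of the two new edges.

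The induction maintains the following property.

\begin{definition}\label{def:open}
A UBE is \emph{open} at an edge $st$ if \textbf{(i)} $s$ and $t$ are consecutive, and \textbf{(ii)} apart from $st$, all edges incident to $s$ lie on one page and all edges incident to $t$ lie on another page. Either set of edges may be empty.
\end{definition}

As long as each triangle is left through its transitive edge, a single page is enough.

\begin{lemma}\label{lem:run}
Let $0\le i\le m\le h$, and suppose that $e_k$ is the transitive edge of $f_k$ whenever $i<k\le m$. Then $e_i\cup f_{i+1}\cup\dots\cup f_m$ admits a $1$-page UBE whose first and last vertices are the end-vertices of $e_m$.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=i$ the graph is the edge $e_i$. For $m>i$, take the UBE for $m-1$, and let $e_{m-1}=uv$, so that $u$ is first and $v$ is last. Since $x_m$ lies on the transitive edge $e_m$, it is the source or the sink of $f_m$. If it is the source, then $e_m=x_mv$ and we place $x_m$ first. If it is the sink, then $e_m=ux_m$ and we place $x_m$ last. One new edge joins two consecutive vertices and the other joins the first vertex to the last, so neither crosses any edge.\qed
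\end{proof}

The next lemma adds such a run of triangles together with the triangle that ends it.

\begin{lemma}\label{lem:step}
Let $0\le i<h$, and let $j>i$ be the smallest index such that $e_j$ is not the transitive edge of $f_j$. If $G_i$ admits a $4$-page UBE that is open at $e_i$, then $G_j$ admits a $4$-page UBE that is open at $e_j$.
\end{lemma}

\begin{proof}
Let $e_i=st$, and let $\pi$ be the ordering of the given UBE. Call the edges of $G_i$ other than $e_i$ \emph{old}. After renaming the pages, the old edges at $s$ lie on page~$1$ and those at $t$ lie on page~$2$. Let $H=e_i\cup f_{i+1}\cup\dots\cup f_{j-1}$, and let $\rho$ be the ordering of $H$ given by Lemma~\ref{lem:run}. Write $x=x_j$, and name the other two vertices of $f_j$ so that $e_{j-1}=\{y,z\}$ and $e_j=\{x,z\}$. Thus $z$ is first or last in $\rho$. The edges of $G_j$ are the old edges, the edges of $H$, and the two edges $\{x,y\}$ and $e_j$.

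\smallskip\noindent\textit{Ordering.}
Obtain $\rho'$ from $\rho$ by inserting $x$ immediately before $z$ if $e_j=xz$, and immediately after $z$ if $e_j=zx$. As $e_j$ is not transitive, $y$ is the source or the sink of $f_j$. Since $y$ lies on the same side of $x$ as of $z$, and $\rho'$ respects the direction of $\{y,z\}$, it also respects the direction of $\{x,y\}$. Now set
\[
\pi^*=\pi_{s^-}\circ\rho'\circ\pi_{t^+}.
\]
Because $s$ and $t$ are consecutive in $\pi$, this ordering extends both $\pi$ and $\rho'$. It is therefore a topological ordering of $G_j$.

\smallskip\noindent\textit{Page assignment.}
The old edges keep their pages. The edges $\{x,y\}$ and $e_j$ go on page~$4$. All edges of $H$, including $e_i$, go on page
\[
p=\begin{cases}
1 & \text{if } z=s,\\
2 & \text{if } z=t,\\
3 & \text{otherwise.}
\end{cases}
\]
Then $x$ and $z$ are consecutive, the edges at $x$ lie on page~$4$, and the edges at $z$ other than $e_j$, old or not, lie on page $p\ne4$. So both conditions of Definition~\ref{def:open} hold for $e_j$.

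\smallskip\noindent\textit{Crossings.}
Two old edges on the same page do not cross, since $\pi^*$ extends $\pi$. Two edges of $H$ do not cross, since $\pi^*$ extends $\rho$. The edges $\{x,y\}$ and $e_j$ share a vertex, and their page contains no edge of $H$. It remains to suppose that an old edge $g$ crosses a non-old edge $g'$ on the same page. Then $g'$ covers an end-vertex $w$ of $g$. Both end-vertices of $g'$ lie in the interval $\rho'$ of $\pi^*$, and the only vertices of $G_i$ in this interval are $s$ and $t$. Hence either $w=s$ and the common page is~$1$, or $w=t$ and the common page is~$2$. In both cases $g'$ belongs to $H$, and $w=z$ by the choice of $p$. But $z$ is first or last in $\rho$, so no edge of $H$ covers it, a contradiction.\qed
\end{proof}

\begin{theorem}\label{thm:main}
Every DAG $G$ whose underlying graph is an internally-triangulated outerpath admits a $4$-page UBE. In particular, so does every internally-triangulated upward outerpath.
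\end{theorem}

\begin{proof}
The single edge $G_0$ has a UBE that is open at $e_0$. Since $e_h$ is not the transitive edge of $f_h$, the index $j$ of Lemma~\ref{lem:step} exists for every $i<h$. Applying the lemma repeatedly, we reach $G_h=G$.\qed
\end{proof}

If the ordering is stored as a doubly linked list, together with the names of the two pages in Definition~\ref{def:open}, then one application of Lemma~\ref{lem:step} takes $O(j-i)$ time. Given the outerplanar embedding, the UBE is thus computed in linear time.

The faces do not have to be triangles either.

\begin{corollary}\label{cor:general}
Every DAG whose underlying graph is a subgraph of a biconnected outerpath admits a $4$-page UBE.
\end{corollary}

\begin{proof}
Let $f$ be an inner face of the outerpath that is not a triangle. Choose two distinct edges $e,e'$ of $f$ that include all its inner edges, of which there are at most two. Add a chord of $f$ that cuts off a triangle containing $e$ but not $e'$. The weak dual remains a path, so repeating this gives an internally-triangulated outerpath. Extend a topological ordering of the DAG to all vertices of this outerpath, direct every edge accordingly, and apply Theorem~\ref{thm:main}.\qed
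\end{proof}

\section{Open Problems}

A $2$-page UBE gives an upward planar drawing, and some internally-triangulated outerpath DAG has no such drawing~\cite[Proposition~1]{ABC25}. By Theorem~\ref{thm:main}, the largest UBT in this family is therefore three or four. Two questions remain: (i)~Which of the two values is correct? (ii)~Can Definition~\ref{def:open} be adapted to weak duals that branch, so as to give a small bound for all outerplanar DAGs?

\end{document}
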